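\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\p}{\partial}
\newcommand{\ds}{\,\mathrm{ds}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Passive imaging from one surface at one frequency]{Global uniqueness and stability for passive imaging of the magnetic Schr\"odinger operator from correlations on one surface at one frequency}
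\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A lossless medium in $\R^3$, described by compactly supported magnetic and electric potentials, is illuminated by ambient noise. We prove that the correlations of the field on one enclosing surface, at one frequency, determine the magnetic field and the electric potential. The potentials may be large, the frequency is arbitrary, and the noise need not be isotropic. In particular, the imaginary part of the Green function on the surface determines a real potential, which was known only locally. On a sphere we also recover an unknown angular distribution of the noise, and we prove logarithmic stability for isotropic noise.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
In passive imaging one records a wave field generated by uncontrolled random sources, and tries to identify the medium from the correlations of the recordings. We study this problem at a fixed frequency, in the following model.

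Let $B\subset\R^3$ be a bounded Lipschitz domain with outward normal $\nu$, such that $\R^3\setminus\overline B$ is connected, and fix a wave number $k>0$. A pair $(A,q)$ is called \emph{admissible} if $A\in W^{2,\infty}(\R^3,\R^3)$ and $q\in L^\infty(\R^3,\R)$ vanish outside $B$. We write
\[
\cH_{A,q}:=-(\nabla+iA)^2+q=-\Delta+V_{A,q},\qquad
V_{A,q}:=-2iA\cdot\nabla-i\dv A+|A|^2+q .
\]
Sources located outside $B$ produce an incident field in the space
\[
\cV:=\{v\in H^1(B):\ \Delta v+k^2v=0\text{ in }B\}.
\]
The total field generated by $v\in\cV$ is $u=v+u^s$, where $u^s\in H^2_{\mathrm{loc}}(\R^3)$ solves
\begin{equation}\label{direct}
(\cH_{A,q}-k^2)u^s=-V_{A,q}v\quad\text{in }\R^3,\qquad \lim_{r=|x|\to\infty}r(\p_ru^s-iku^s)=0 .
\end{equation}
The right hand side is extended by zero. Functions that satisfy the condition at infinity are called radiating.

A \emph{noise} is a random element $v$ of $\cV$ with $\E\norm{v}^2_{H^1(B)}<\infty$. It is \emph{nondegenerate} if no proper closed subspace of $\cV$ contains $v$ almost surely. The data of the inverse problem are the correlations
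\begin{equation}\label{corr}
\cC_{A,q}(x,y):=\E\big[u(x)\overline{u(y)}\big],\qquad x,y\in\p B .
\end{equation}
They depend on the noise only through its second moments.

There are two standard examples. Let $u_{A,q}(\cdot,d)$ be the total field generated by the plane wave $e^{ikx\cdot d}$, and let $G_{A,q}(\cdot,z)$ be the radiating solution of $(\cH_{A,q}-k^2)G=\delta_z$. Uncorrelated plane waves with an angular intensity $\rho\in L^1(\sph)$, $\rho\ge0$, give
\begin{equation}\label{plane}
\cC^\rho_{A,q}(x,y)=\int_{\sph}u_{A,q}(x,d)\overline{u_{A,q}(y,d)}\,\rho(d)\ds(d).
\end{equation}
Uncorrelated point sources with an integrable intensity $\rho\ge0$, compactly supported in $\R^3\setminus\overline B$, give
\begin{equation}\label{point}
\cC_{A,q}(x,y)=\int_{\R^3}G_{A,q}(x,z)\overline{G_{A,q}(y,z)}\,\rho(z)\,dz .
\end{equation}
Both noises are nondegenerate as soon as $\rho\ne0$, however small the support of $\rho$ may be (Lemma \ref{L-noise}). For the isotropic intensity $\rho=k/(16\pi^2)$, the Helmholtz--Kirchhoff identity states that \eqref{plane} equals
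\begin{equation}\label{imG}
\cI_{A,q}(x,y):=\frac1{2i}\big(G_{A,q}(x,y)-\overline{G_{A,q}(y,x)}\big).
\end{equation}
When $A=0$ this is the imaginary part of the Green function.

If $\varphi$ is real and vanishes outside $B$, the gauge transformation $A\mapsto A+\nabla\varphi$ does not change the total field on $\p B$. The quantities that one can hope to recover are therefore $\curl A$ and $q$.

For active measurements, that is, when $G_{A,q}$ itself is known on $\p B\times\p B$, uniqueness is classical. See \cite{Nov,SU} for $A=0$, and \cite{ER,KU,NSU} for magnetic potentials. Logarithmic stability for scattering data was proved in \cite{HH,St} for $A=0$, and by Bellassoued, Haddar and Labidi \cite{BHL} in the magnetic case, following work of Tzou \cite{Tz} on boundary data.

The relation between noise correlations and the Green function is described in \cite{CdV,GP,LW}. For time domain correlations, which involve all frequencies, a uniqueness theorem is given in \cite{HLOS}. At a single frequency the Kramers--Kronig relations are not available to restore the missing real part of the Green function. Agaltsov, Hohage and Novikov \cite{AHN1} studied the resulting question: does $\Im G_{0,q}$ on $\p B\times\p B$, at one frequency, determine a real potential $q$? They found quadratic identities which determine the real part, after a suitable conjugation, up to the signs of its eigenvalues. From these they deduced uniqueness in small neighborhoods of suitable potentials.

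The global results that we know of use a second surface. In \cite{AHN2} a spherically symmetric model of the Sun is recovered from data at two heights. Very recently M\"uller and Hohage \cite{MH} proved uniqueness from data on two hypersurfaces, in a setting that allows absorption. To our knowledge the global question for one surface has remained open. We answer it in three dimensions, for every nondegenerate noise and in the presence of a magnetic field.

Our starting point is the method of \cite{BHL}. Every solution in $B$ is generated by a density on $\p B$, and reciprocity between $A$ and $-A$ turns the difference of two near field operators into a volume integral. This integral is tested with geometrical optics solutions, and a Helmholtz decomposition gives access to $q$. We add two steps.

First, we prove that correlations determine the near field operator \emph{up to an operator of finite rank}. For anisotropic noise the identities of \cite{AHN1} no longer yield a functional calculus. We use instead an argument of Lax on symmetrizable operators \cite{Lax}, together with a localization of eigenvalues in the spirit of Keldysh \cite[Chapter V]{GK}.

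Second, we show that the method of \cite{BHL} tolerates an arbitrary error of finite rank, provided that the solutions are concentrated near planes. This is a nonlinear counterpart of the finite rank theorems for Toeplitz operators of Luecking \cite{Lu} and of Alexandrov and Rozenblum \cite{AR}.

\subsection{Main results}
The first theorem needs no smallness assumption, and $k^2$ is allowed to be an interior eigenvalue.

\begin{theorem}\label{T1}
Let $k>0$, let $(A_1,q_1)$ and $(A_2,q_2)$ be admissible, and let the correlations \eqref{corr} be produced by the same nondegenerate noise. If
\[
\cC_{A_1,q_1}=\sigma^2\,\cC_{A_2,q_2}\quad\text{on }\p B\times\p B
\]
for some constant $\sigma>0$, then $\sigma=1$, $\curl A_1=\curl A_2$ and $q_1=q_2$.
\end{theorem}

The factor $\sigma$ means that the power of the noise need not be known. As a special case we obtain global versions of the local results of \cite{AHN1}, for both the Schr\"odinger and the acoustic equation.

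\begin{corollary}\label{C1}
{\rm(i)} If two admissible pairs satisfy $\cI_{A_1,q_1}=\cI_{A_2,q_2}$ on $\p B\times\p B$, then $\curl A_1=\curl A_2$ and $q_1=q_2$. In particular $\Im G_{0,q}|_{\p B\times\p B}$ at one wave number determines $q\in L^\infty(B,\R)$.

{\rm(ii)} Let the density $\mu\in W^{2,\infty}(\R^3)$ and the sound speed $c\in L^\infty(\R^3)$ have positive lower bounds and be equal to $1$ outside $B$. Then the imaginary part of the radiating Green function of $-\dv(\mu^{-1}\nabla\,\cdot)-k^2\mu^{-1}c^{-2}$, given on $\p B\times\p B$ for two distinct wave numbers, determines $\mu$ and $c$.
\end{corollary}

In practice the angular distribution of the noise is often unknown. On a sphere it can be recovered together with the medium.

\begin{theorem}\label{T2}
Let $B$ be a ball, and let $(A_j,q_j)$, $j=1,2$, be admissible and compactly supported in $B$. Let $\rho_1,\rho_2\in L^1(\sph)$ be nonnegative, with $1/\rho_1\in L^1(\sph)$. If
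\[
\cC^{\rho_1}_{A_1,q_1}=\cC^{\rho_2}_{A_2,q_2}
\]
on a nonempty open subset of $\p B\times\p B$, then $\rho_1=\rho_2$, $\curl A_1=\curl A_2$ and $q_1=q_2$.
\end{theorem}

For the stability result, let
\begin{equation}\label{balls}
B=\{|x|<R\},\qquad D=\{|x|<R_0\},\qquad 0<R_0<R .
\end{equation}
We denote by $\mathcal A(M)$ the set of admissible pairs that are supported in $D$ and satisfy $\norm{A}_{W^{2,\infty}}+\norm{q}_{W^{1,\infty}}\le M$.

\begin{theorem}\label{T3}
There is a constant $C$, depending only on $R$, $R_0$, $k$ and $M$, with the following property. If $(A_j,q_j)\in\mathcal A(M)$, $0<\varepsilon\le1/2$ and
\[
\norm{\cI_{A_1,q_1}-\cI_{A_2,q_2}}_{L^2(\p B\times\p B)}\le\varepsilon,
\]
then
\[
\norm{\curl(A_1-A_2)}_{L^2}\le C|\log\varepsilon|^{-1/10},\qquad
\norm{q_1-q_2}_{L^2}\le C|\log\varepsilon|^{-1/150}.
\]
When $A_1=A_2$, the exponent $1/150$ can be replaced by $1/7$.
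\end{theorem}

We have not tried to optimize these exponents. Absorbing media, noise sources inside $B$ and the two dimensional problem are not treated here.

Section \ref{S2} collects what we need about the direct problem. In Section \ref{S3} we recover the potentials from a near field operator that is known up to finite rank. Section \ref{S4} contains the proofs of the uniqueness results, and Section \ref{S5} that of Theorem \ref{T3}. The geometrical optics solutions are constructed in the appendix.

\section{The direct problem and the near field operator}\label{S2}

In this section $A\in W^{1,\infty}(\R^3,\R^3)$ and $q\in L^\infty(\R^3,\R)$ vanish outside $B$. Problem \eqref{direct} is then well posed, by the Fredholm alternative, Rellich's lemma and unique continuation (see \cite[Section 2]{BHL}). For the standard facts on layer potentials and radiating solutions we refer to \cite{CK,McL}.

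We abbreviate $H^s:=H^s(\p B)$. The symbol $\int_{\p B}gf$ denotes the bilinear duality, and $\langle g,f\rangle:=\int_{\p B}g\overline f$. Let
\[
\Phi(x,y):=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad \cS f(x):=\int_{\p B}\Phi(x,y)f(y)\ds(y).
\]
We denote by $\cG^0:H^{-1/2}\to H^{1/2}$ the single layer operator of the Laplacian on $\p B$. It is selfadjoint and coercive.

For $g\in H^{1/2}$, let $w_g$ be the radiating solution of the Helmholtz equation in $\R^3\setminus\overline B$ with trace $g$. We set $\Lambda g:=\p_\nu w_g$, and we let $Wg\in C(\sph)$ be the far field pattern of $w_g$. The operator $W$ is injective, and
\begin{equation}\label{ext}
\int_{\p B}(\Lambda g)g'=\int_{\p B}g\,\Lambda g',\qquad
\Im\langle\Lambda g,g\rangle=k\norm{Wg}^2_{L^2(\sph)} .
\end{equation}
For $u\in H^1(B)$ with $\Delta u\in L^2(B)$ we put
\[
\cJ u:=\p_\nu u-\Lambda(u|_{\p B})\in H^{-1/2}.
\]

For every $f\in H^{-1/2}$ there is exactly one $u\in H^1(B)$ such that
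\begin{equation}\label{int}
\cH_{A,q}u=k^2u\ \text{ in }B,\qquad \cJ u=f,
\end{equation}
namely the total field generated by $\cS f$. Indeed, $\cJ\cS f=f$ by the jump relations, and $\cJ u^s=0$. Conversely, a solution with $f=0$ extends to a radiating solution in $\R^3$, and so it vanishes. The case $A=q=0$ shows that $\cJ:\cV\to H^{-1/2}$ is an isomorphism with inverse $\cS$.

With $u$ as in \eqref{int}, we define
\[
\cG_{A,q}f:=u|_{\p B},\qquad \cN_{A,q}:=\cG_{A,q}-\cG_{0,0}.
\]
The kernel of $\cG_{A,q}$ is $G_{A,q}$, and $\cN_{A,q}$ is the near field operator of \cite{BHL}. The total field generated by $v\in\cV$ has the trace $\cG_{A,q}\cJ v$.

Since $A=0$ on $\p B$, problem \eqref{int} is equivalent to $b_{A,q}(u,u')=\int_{\p B}fu'$ for all $u'\in H^1(B)$, where
\[
b_{A,q}(u,u'):=\int_B\big[(\nabla+iA)u\cdot(\nabla-iA)u'+(q-k^2)uu'\big]dx-\int_{\p B}(\Lambda u)u' .
\]
By \eqref{ext} we have $b_{A,q}(u,u')=b_{-A,q}(u',u)$.

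\begin{lemma}\label{L-G}
The operator $\cG_{A,q}:H^{-1/2}\to H^{1/2}$ has the following properties.
\begin{enumerate}
\item[(i)] Its transpose is $\cG_{-A,q}$.
\item[(ii)] $\Im\langle\cG_{A,q}f,f\rangle=k\norm{W\cG_{A,q}f}^2_{L^2(\sph)}$ for all $f\in H^{-1/2}$.
\item[(iii)] $\cG_{A,q}-\cG^0$ is compact.
\item[(iv)] $\cG_{A+\nabla\varphi,q}=\cG_{A,q}$ if $\varphi\in W^{2,\infty}(\R^3,\R)$ vanishes outside $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{int}. If $u'$ solves the same problem with $-A$ and $f'$, then
\[
\int_{\p B}fu'=b_{A,q}(u,u')=b_{-A,q}(u',u)=\int_{\p B}f'u,
\]
which is (i). The volume integral in $b_{A,q}(u,\overline u)$ is real. Hence $\Im\int_{\p B}f\overline u=-\Im\langle\Lambda u,u\rangle$, and (ii) follows from \eqref{ext}.

Let $\cS_0f$ be the harmonic single layer potential. Then $-\Delta(\cS f-\cS_0f)=k^2\cS f$ in $\R^3$. Thus $(\cG_{A,q}-\cG^0)f$ is the trace of
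\begin{equation}\label{H2}
u^s+\cS f-\cS_0f\in H^2_{\mathrm{loc}}(\R^3),
\end{equation}
which depends continuously on $f$. This proves (iii). For (iv), note that $\varphi$ and $\nabla\varphi$ vanish on $\p B$. So $e^{-i\varphi}u$ solves \eqref{int} for $A+\nabla\varphi$, and it has the same trace as $u$.
\end{proof}

Up to a constant factor, \eqref{plane} and \eqref{point} are the correlations of the noises $v=e^{ikx\cdot d}$ and $v=\Phi(\cdot,z)$, where $d$ and $z$ are random with density proportional to $\rho$.

\begin{lemma}\label{L-noise}
These two noises are nondegenerate if $\rho\neq0$. Moreover,
\begin{equation}\label{mixed}
\int_{\p B}u_{A,q}(\cdot,d)\,f=4\pi\,(W\cG_{-A,q}f)(-d),\qquad f\in H^{-1/2},
\end{equation}
and $\cI_{A,q}=\cC^\rho_{A,q}$ on $\p B\times\p B$ for $\rho=k/(16\pi^2)$.
\end{lemma}

\begin{proof}
Every continuous linear form on $\cV$ can be written as $v\mapsto\int_{\p B}g\,\cJ v$ with $g\in H^{1/2}$. By \eqref{ext} and Green's representation formula,
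\[
\int_{\p B}g\,\cJ e^{ikx\cdot d}=4\pi(Wg)(-d),\qquad \int_{\p B}g\,\cJ\Phi(\cdot,z)=w_g(z).
\]
If the form vanishes almost surely on the noise, then the real analytic function $Wg$, respectively $w_g$, vanishes on a set of positive measure. Hence $g=0$, which proves nondegeneracy.

Formula \eqref{mixed} follows by taking $g=\cG_{-A,q}f$ and using Lemma \ref{L-G}(i). Finally, by \eqref{mixed} and Lemma \ref{L-G}(i),(ii),
\[
\frac{k}{16\pi^2}\int_{\sph}\Big|\int_{\p B}u_{A,q}(\cdot,d)f\Big|^2\ds(d)
=\Im\langle\cG_{-A,q}f,f\rangle=\Im\langle\cG_{A,q}\overline f,\overline f\rangle .
\]
So the two kernels in the last assertion define the same quadratic form.
\end{proof}

Suppose now that $B$ and $D$ are the balls \eqref{balls}. Let $\Pi_n$ be the orthogonal projection onto the spherical harmonics of degree at most $n$. The operator $W$ multiplies harmonics of degree $\ell$ by
\[
\gamma_\ell:=\frac{(-i)^{\ell+1}}{k\,h^{(1)}_\ell(kR)} .
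\]
We shall use the classical asymptotics \cite[Section 2.4]{CK}
\begin{equation}\label{bessel}
j_\ell(t)=\frac{t^\ell}{(2\ell+1)!!}\big(1+O(\ell^{-1})\big),\qquad
h^{(1)}_\ell(t)=\frac{(2\ell-1)!!}{i\,t^{\ell+1}}\big(1+O(\ell^{-1})\big),
\end{equation}
the first of which is uniform for bounded $t$.

\begin{lemma}\label{L-ball}
Assume \eqref{balls}. Let $A$ and $q$ be supported in $D$, with $\norm A_{W^{1,\infty}}+\norm q_{L^\infty}\le M$. There are $C>0$ and $0<\theta<1$, depending only on $R$, $R_0$, $k$ and $M$, such that
\begin{gather}
\norm{\cG_{A,q}-\cG^0}_{H^{-1/2}\to H^{3/2}}\le C,\label{smooth}\\
\norm{(I-\Pi_n)\cN_{A,q}}_{H^{-1/2}\to H^{1/2}}+\norm{\cN_{A,q}(I-\Pi_n)}_{H^{-1/2}\to H^{1/2}}\le C\theta^n .\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
By \cite[Corollary 2.3]{BHL}, the solution of \eqref{direct} satisfies $\norm{u^s}_{H^2(B)}\le C\norm v_{H^1(D)}$, uniformly over these potentials. Together with \eqref{H2} this gives \eqref{smooth}. Since $u^s=-\int_D\Phi(\cdot,y)V_{A,q}u(y)\,dy$, it also gives
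\[
\Big|\int_{\p B}(\cN_{A,q}f)f'\Big|=\Big|\int_D(\cS f')\,V_{A,q}u\,dx\Big|\le C\norm{\cS f}_{H^1(D)}\norm{\cS f'}_{L^2(D)} .
\]
It remains to show that $\norm{\cS(I-\Pi_n)f}_{H^1(D)}\le C\theta^n\norm f_{H^{-1/2}}$.

Fix $R_0/R<\theta<1$. For a spherical harmonic $Y$ of degree $\ell$ and $|x|<R$, the addition formula gives $\cS Y(x)=ikR^2h_\ell^{(1)}(kR)j_\ell(k|x|)Y(x/|x|)$. By \eqref{bessel}, the radial factor is at most $C\theta^\ell/(2\ell+1)$ for $|x|\le\theta R$. Orthogonality gives the required bound in $L^2(\{|x|<\theta R\})$, and interior regularity gives it in $H^1(D)$.
\end{proof}

\section{Analysis of near field data known up to finite rank}\label{S3}

Consider two admissible pairs with $\norm{A_j}_{W^{2,\infty}}+\norm{q_j}_{L^\infty}\le M$, and put
\[
A:=A_2-A_1,\qquad q:=q_2-q_1,\qquad \cG_j:=\cG_{A_j,q_j}.
\]
Fix an integer $N\ge0$. Let $\delta_N$ be the distance, in the norm of operators $H^{-1/2}\to H^{1/2}$, from the compact operator $\cG_1-\cG_2$ to the set of operators of rank at most $N$. By the singular value decomposition there is a subspace $X_N\subset H^{-1/2}$ of codimension at most $N$ such that
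\begin{equation}\label{XN}
\norm{(\cG_1-\cG_2)f}_{H^{1/2}}\le\delta_N\norm f_{H^{-1/2}},\qquad f\in X_N .
\end{equation}
Unless stated otherwise, the constants in this section depend only on $B$, $k$, $M$ and $N$.

\subsection{An orthogonality identity and an integral inequality}
The following lemma is the inequality of \cite[Section 3.1]{BHL}, restricted to $X_N$. It only requires $A_j\in W^{1,\infty}$, and its constant depends on the potentials only through their $L^\infty$ norms.

\begin{lemma}\label{L-orth}
Let $u_1,u_2\in H^1(B)$ solve $\cH_{A_1,q_1}u_1=k^2u_1$ and $\cH_{-A_2,q_2}u_2=k^2u_2$ in $B$. If $\cJ u_1\in X_N$, then
\begin{multline}\label{orth}
\Big|\int_B\big[iA\cdot(u_1\nabla u_2-u_2\nabla u_1)+(|A_2|^2-|A_1|^2+q)u_1u_2\big]dx\Big|\\
\le C\delta_N\norm{u_1}_{H^1(B)}\norm{u_2}_{H^1(B)} .
\end{multline}
\end{lemma}

\begin{proof}
Put $f_j=\cJ u_j$, and let $\tilde u$ solve \eqref{int} for $(A_2,q_2)$ with the density $f_1$. Then $b_{A_2,q_2}(\tilde u,u_2)=\int_{\p B}f_1u_2=b_{A_1,q_1}(u_1,u_2)$. Therefore
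\[
\int_{\p B}f_2\,(\cG_1-\cG_2)f_1=b_{A_2,q_2}(u_1-\tilde u,u_2)=(b_{A_2,q_2}-b_{A_1,q_1})(u_1,u_2).
\]
The right hand side is the integral in \eqref{orth}. The variational form of \eqref{int} gives $\norm{f_j}_{H^{-1/2}}\le C\norm{u_j}_{H^1(B)}$, and we conclude by \eqref{XN}.
\end{proof}

\subsection{Geometrical optics solutions concentrated near a plane}
Let $(\omega_1,\omega_2,\omega)$ be an orthonormal basis of $\R^3$, and let $\zeta=\omega_1+i\omega_2$. For a bounded function $g$ that vanishes outside $B$, we define the Cauchy transform
\[
N_\zeta^{-1}g(x):=\frac1{2\pi}\int_{\R^2}\frac{g(x-y_1\omega_1-y_2\omega_2)}{y_1+iy_2}\,dy .
\]
It satisfies $\zeta\cdot\nabla N^{-1}_\zeta g=g$ and $\norm{N_\zeta^{-1}g}_{W^{m,\infty}}\le C\norm g_{W^{m,\infty}}$ for $0\le m\le2$, and it is $O(|x|^{-1})$ on each plane orthogonal to $\omega$. Also $N^{-1}_{-\zeta}=-N^{-1}_\zeta$, and $N_\zeta^{-1}(\zeta\cdot\nabla\varphi)=\varphi$ for every Lipschitz function $\varphi$ that vanishes outside $B$.

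The next lemma is a standard construction (see \cite{DKSU,KU}). We prove it in the appendix in order to keep track of the amplitude and of the constants.

\begin{lemma}\label{L-cgo}
There are $\tau_0\ge1$ and $C>0$ such that, for $\tau\ge\tau_0$ and $a\in H^2(\R)$, the equation $\cH_{A_1,q_1}u=k^2u$ has a solution $u\in H^1(B)$ that depends linearly on $a$ and has the form
\[
u=e^{\tau\zeta\cdot x}\big(e^{i\psi_1}a(x\cdot\omega)+r\big),\qquad \psi_1=-N_\zeta^{-1}(\zeta\cdot A_1),
\]
where $\tau\norm r_{L^2(B)}+\norm{\nabla r}_{L^2(B)}\le C\norm a_{H^2(\R)}$.
\end{lemma}

Fix $\chi_0,\dots,\chi_N\in C_0^\infty(-1,1)$ with disjoint supports and with $L^2$ norm one. Given $s\in\R$ and $\tau\ge\tau_0$, put $h=\tau^{-1/3}$ and consider the amplitudes
\[
a(t)=h^{-1/2}\sum_{m=0}^Nc_m\,\chi_m\Big(\frac{t-s}h\Big),\qquad (c_m)\in\C^{N+1}.
\]
Let $u_1$ be the corresponding solution from Lemma \ref{L-cgo}. The requirement $\cJ u_1\in X_N$ imposes at most $N$ linear conditions on $(c_m)$. We choose a unit vector $(c_m)$ that satisfies them. We have no information on this vector, but in all cases
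\begin{equation}\label{amp}
\int_\R|a|^2dt=1,\qquad |a|^2\le Ch^{-1}\mathbf 1_{(s-h,s+h)},\qquad \norm a_{H^2(\R)}\le C\tau^{2/3}.
\end{equation}

Let $u_2$ be given by the same lemma, with $(A_1,q_1)$, $\zeta$ and $a$ replaced by $(-A_2,q_2)$, $-\zeta$ and $\overline a$. Write $u_1=e^{\tau\zeta\cdot x}w_1$ and $u_2=e^{-\tau\zeta\cdot x}w_2$, and set $\psi:=N_\zeta^{-1}(\zeta\cdot A)$. Then
\begin{gather}
\norm{w_j}_{L^2(B)}\le C,\qquad \norm{\nabla w_j}_{L^2(B)}\le C\tau^{2/3},\qquad \norm{u_j}_{H^1(B)}\le Ce^{C\tau},\label{w1}\\
\big\|w_1w_2-e^{i\psi}|a(x\cdot\omega)|^2\big\|_{L^1(B)}\le C\tau^{-1/3}.\label{w2}
\end{gather}

For a bounded function $g$ that vanishes outside $B$, let $\cR g(\omega,t)$ be its integral over the plane $x\cdot\omega=t$. We put
\[
\osc_h(g;\omega,s):=\frac1h\int_{s-h}^{s+h}|\cR g(\omega,t)-\cR g(\omega,s)|\,dt .
\]
This is at most $Ch\norm{g}_{W^{1,\infty}}$ if $g$ is Lipschitz. By \eqref{amp},
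\begin{equation}\label{avg}
\Big|\int_Bg\,|a(x\cdot\omega)|^2dx-\cR g(\omega,s)\Big|\le C\osc_h(g;\omega,s).
\end{equation}

\subsection{Estimate for the magnetic potential}

\begin{lemma}\label{L-A}
For every orthonormal basis as above, $s\in\R$ and $\tau\ge\tau_0$,
\[
|\cR(\omega_1\cdot A)(\omega,s)|+|\cR(\omega_2\cdot A)(\omega,s)|\le C\big(e^{C\tau}\delta_N+\tau^{-1/3}\big).
\]
\end{lemma}

\begin{proof}
We have $u_1\nabla u_2-u_2\nabla u_1=-2\tau\zeta\,w_1w_2+w_1\nabla w_2-w_2\nabla w_1$. Dividing \eqref{orth} by $\tau$ and using \eqref{w1} and \eqref{w2}, we get
\[
\Big|\int_B(\zeta\cdot A)\,e^{i\psi}|a(x\cdot\omega)|^2dx\Big|\le C\big(e^{C\tau}\delta_N+\tau^{-1/3}\big).
\]
The factor $e^{i\psi}$ can be removed by the argument of Eskin and Ralston \cite{ER}. Indeed,
\[
i(\zeta\cdot A)(e^{i\psi}-1)=\zeta\cdot\nabla\big(e^{i\psi}-1-i\psi\big),
\]
and $e^{i\psi}-1-i\psi=O(|x|^{-2})$ on each plane orthogonal to $\omega$. So the left hand side has integral zero on each such plane. Now apply \eqref{avg} to the Lipschitz function $\zeta\cdot A$, and take real and imaginary parts.
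\end{proof}

\subsection{Estimate for the electric potential}

\begin{lemma}\label{L-q}
Let $\varphi\in W^{2,\infty}(\R^3,\R)$ vanish outside $B$. For $\omega\in\sph$, almost every $s\in\R$, $\tau\ge\tau_0$ and $h=\tau^{-1/3}$,
\[
|\cR q(\omega,s)|\le C\big(e^{C\tau}\delta_N+\tau\norm{A+\nabla\varphi}_{L^\infty}+\tau^{-1/3}+\osc_h(q;\omega,s)\big),
\]
where $C$ does not depend on $\varphi$.
\end{lemma}

\begin{proof}
Put $\tilde A=A+\nabla\varphi$. Since $|\cR q|\le C$, we may assume that $\norm{\tilde A}_{L^\infty}\le1$, and then $\norm{\nabla\varphi}_{L^\infty}\le C$.

By Lemma \ref{L-G}(iv), replacing $A_2$ by $A_2+\nabla\varphi$ changes neither $\delta_N$ nor $X_N$. We apply Lemma \ref{L-orth} to the new pair, with the solutions $u_1$ and $e^{i\varphi}u_2$. Note that $|A_2+\nabla\varphi|^2-|A_1|^2=\tilde A\cdot(2A_1+\tilde A)$. By \eqref{w1}, the terms that contain $\tilde A$ contribute at most $C\tau\norm{\tilde A}_{L^\infty}$. Hence, by \eqref{w2},
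\[
\Big|\int_Bq\,e^{i(\psi+\varphi)}|a(x\cdot\omega)|^2dx\Big|\le C\big(e^{C\tau}\delta_N+\tau\norm{\tilde A}_{L^\infty}+\tau^{-1/3}\big).
\]
Since $\psi+\varphi=N_\zeta^{-1}(\zeta\cdot\tilde A)$, we have $|e^{i(\psi+\varphi)}-1|\le C\norm{\tilde A}_{L^\infty}$. The lemma now follows from \eqref{avg}.
\end{proof}

\subsection{Uniqueness and stability modulo finite rank}

\begin{proposition}\label{P-rank}
If $\cG_1-\cG_2$ has finite rank, then $\curl A_1=\curl A_2$ and $q_1=q_2$.
\end{proposition}

\begin{proof}
Choose $N$ with $\delta_N=0$, and let $\tau\to\infty$ in Lemma \ref{L-A}. By the Fourier slice theorem, $\widehat A(t\omega)$ is parallel to $\omega$ for all $t$ and $\omega$. Thus $\curl A=0$, and $A=-\nabla\varphi$ in $\R^3$ for some real $\varphi$. Since $\R^3\setminus\overline B$ is connected, we can take $\varphi=0$ there.

Now let $\tau\to\infty$ in Lemma \ref{L-q}. For every $\omega$, the function $\cR q(\omega,\cdot)$ vanishes at almost every one of its Lebesgue points. Hence $q=0$.
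\end{proof}

\begin{proposition}\label{P-stab}
Assume \eqref{balls} and $(A_j,q_j)\in\mathcal A(M)$. If $\delta_N\le e^{-L}$ with $L\ge1$, then
\[
\norm{\curl A}_{L^2}\le CL^{-1/9},\qquad \norm q_{L^2}\le CL^{-1/144},
\]
where $C$ depends only on $R$, $R_0$, $k$, $M$ and $N$. If $A_1=A_2$, then $\norm q_{L^2}\le CL^{-1/6}$.
\end{proposition}

\begin{proof}
By the a priori bounds we may assume that $L$ is large. Following \cite[Section 3.4]{BHL}, we use a Helmholtz decomposition and a cutoff. Let $\vartheta\in C^2(\R^3)$ be the Newtonian potential with $-\Delta\vartheta=\dv A$, and let $H=A+\nabla\vartheta$. Then $\widehat H(\xi)$ is the component of $\widehat A(\xi)$ orthogonal to $\xi$.

Take $\tau$ to be a small fixed multiple of $L$ in Lemma \ref{L-A}, and put $\eta=L^{-1/3}$. Polar coordinates and the one dimensional Plancherel formula give the first of the bounds
\[
\big\||\xi|^{-1}\widehat H\big\|_{L^2}\le C\eta,\qquad \big\||\xi|^{2}\widehat H\big\|_{L^2}\le C .
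\]
The second one follows from the a priori assumption. By H\"older's inequality, $\norm{\curl A}_{L^2}\le C\||\xi|\widehat H\|_{L^2}\le C\eta^{1/3}$, which is the first estimate. Splitting the integral of $|\widehat H|$ at $|\xi|=\eta^{-1/3}$ and using the Cauchy--Schwarz inequality, we also obtain $\norm H_{L^\infty}\le C\eta^{1/6}$.

Take $\chi\in C_0^\infty(B,\R)$ with $\chi=1$ on $D$, and a point $x_0\in\p B$. Set $\varphi=\chi\,(\vartheta-\vartheta(x_0))$, so that
\[
A+\nabla\varphi=\chi H+(\vartheta-\vartheta(x_0))\nabla\chi .
\]
In the shell $\overline B\setminus D$ we have $\nabla\vartheta=H$. Consequently $\norm{A+\nabla\varphi}_{L^\infty}\le C\norm H_{L^\infty}\le CL^{-1/18}$.

Since $q$ is Lipschitz, Lemma \ref{L-q} with $\tau=L^{1/24}$ gives $|\cR q|\le CL^{-1/72}$. Therefore
\[
\norm q^2_{L^2}\le C\big\||\xi|^{-1}\widehat q\big\|_{L^2}\big\||\xi|\widehat q\big\|_{L^2}\le CL^{-1/72}.
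\]
If $A_1=A_2$, we take instead $\varphi=0$ and $\tau$ a small multiple of $L$. This gives $|\cR q|\le CL^{-1/3}$ and the last estimate.
\end{proof}

\section{Uniqueness analysis for correlation data}\label{S4}

\subsection{Equal correlations force a difference of finite rank}
The argument uses only the conservation of flux, so we state it in an abstract Hilbert space. Inner products are linear in the first argument.

\begin{proposition}\label{P-abs}
Let $X$ be an infinite dimensional complex Hilbert space, and let $K$ and $Q$ be bounded, nonnegative and injective operators on $X$. Let $T_1$ and $T_2$ be compact perturbations of the identity such that
\begin{equation}\label{flux}
T_j-T_j^*=2i\,T_j^*QT_j,\qquad j=1,2 .
\end{equation}
If $T_1KT_1^*=\sigma^2\,T_2KT_2^*$ with $\sigma>0$, then $\sigma=1$ and $T_1-T_2$ has finite rank.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} The space $X_0=\ker T_1\cap\ker T_2$ is finite dimensional. By \eqref{flux}, the adjoints $T_j^*$ also vanish on $X_0$. Hence $T_j=\pi T_j\pi$, where $\pi$ is the orthogonal projection onto $X_0^\perp$. All the hypotheses hold on $X_0^\perp$ with the operators $\pi K\pi$ and $\pi Q\pi$, whose quadratic forms are still positive definite there. So we may assume that $X_0=\{0\}$.

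Put $\Sigma=T_1+\sigma T_2$. By \eqref{flux},
\[
\Im(\Sigma f,f)=(QT_1f,T_1f)+\sigma(QT_2f,T_2f)>0\qquad\text{for }f\ne0 .
\]
Thus $\Sigma$ is injective, and it is invertible by the Fredholm alternative.

\emph{Step 2: a symmetrizable operator.} Let
\[
E=\Sigma^{-1}(T_1-\sigma T_2),\qquad S=iE^*,\qquad \kappa=\frac{1-\sigma}{1+\sigma}.
\]
We have
\[
\Sigma(EK+KE^*)\Sigma^*=2\big(T_1KT_1^*-\sigma^2T_2KT_2^*\big)=0,
\]
and so $KS=S^*K$. In other words, $S$ is symmetric for the positive definite inner product $[f,g]:=(Kf,g)$. In particular its eigenvalues are real.

The operator $S-i\kappa$ is compact. So the points of the spectrum of $S$ other than $i\kappa$ are real eigenvalues of finite algebraic multiplicity, and they can accumulate only at $i\kappa$.

\emph{Step 3: these eigenvalues are finite in number.} This is clear if $\kappa\ne0$. Suppose that $\kappa=0$, so that $\sigma=1$, and that $S$ has real eigenvalues $t_n\neq0$ tending to zero. Then $it_n$ is an eigenvalue of the compact operator $E=iS^*$. A corresponding unit eigenvector $f_n$ satisfies
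\[
T_1f_n=z_nT_2f_n,\qquad z_n=\frac{1+it_n}{1-it_n}.
\]
Here $|z_n|=1$, $z_n\ne1$ and $z_n\to1$.

Put $g_n=T_2f_n=T_1(\overline{z_n}f_n)$. We apply \eqref{flux} with $j=2$ to the vectors $f_n,f_m$, and with $j=1$ to $\overline{z_n}f_n,\overline{z_m}f_m$. This gives
\[
(g_n,f_m)-(f_n,g_m)=2i(Qg_n,g_m)=z_m(g_n,f_m)-\overline{z_n}(f_n,g_m),
\]
and hence
\begin{equation}\label{key}
(z_m-1)(g_n,f_m)=(\overline{z_n}-1)(f_n,g_m)\qquad\text{for all }n,m .
\end{equation}

After passing to a subsequence, $f_n$ converges weakly to some $f$, and $T_1f=T_2f$. Letting $m\to\infty$ in \eqref{key} with $n$ fixed, we get $(f_n,T_2f)=0$. Letting $n\to\infty$, we get $(f,T_2f)=0$. By \eqref{flux} this implies $(QT_2f,T_2f)=0$. Thus $T_1f=T_2f=0$, and $f=0$.

Since $T_2-I$ is compact, it follows that $\norm{g_n-f_n}\to0$, and so $(g_n,f_n)\to1$. On the other hand $z_n-1=-z_n(\overline{z_n}-1)$, and \eqref{key} with $m=n$ becomes
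\[
-z_n(g_n,f_n)=(f_n,g_n).
\]
The left hand side tends to $-1$ and the right hand side to $1$. This contradiction proves the claim.

\emph{Step 4: conclusion.} By Step 3 and the Riesz decomposition, there is a closed $S$-invariant subspace $Y$ of finite codimension on which the spectrum of $S$ is $\{i\kappa\}$. The restriction $Z$ of $S^2+\kappa^2$ to $Y$ has spectral radius zero, and it is symmetric for $[\cdot,\cdot]$.

We now use the argument of Lax \cite{Lax}. Write $|f|_K=[f,f]^{1/2}$, and let $f\in Y$ with $|f|_K=1$. For every $m\ge1$ we have $|Z^mf|_K^2=[Z^{2m}f,f]\le|Z^{2m}f|_K$. By iteration,
\[
|Zf|_K\le|Z^{2^n}f|_K^{2^{-n}}\le\big(\norm K^{1/2}\norm f\,\norm{Z^{2^n}}\big)^{2^{-n}}\longrightarrow0 .
\]
Thus $Z=0$, and $|Sf|_K^2+\kappa^2|f|_K^2=[Zf,f]=0$ for all $f\in Y$. Since $Y\ne\{0\}$, we conclude that $\kappa=0$ and that $S$ vanishes on $Y$. So $S$ has finite rank, and the same is true of $T_1-T_2=i\Sigma S^*$.
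\end{proof}

\subsubsection*{Proof of Theorem \ref{T1}}
We equip $X=H^{-1/2}$ with the equivalent inner product $(f,g):=\langle\cG^0f,g\rangle$, and we set $T_j=(\cG^0)^{-1}\cG_{A_j,q_j}$. By Lemma \ref{L-G}(iii), $T_j-I$ is compact. Define bounded nonnegative operators $Q$ and $K$ by
\[
(Qg,g)=k\norm{W\cG^0g}^2_{L^2(\sph)},\qquad (Kg,g)=\E\,|(\cJ v,g)|^2 .
\]
The operator $Q$ is injective because $W$ is. The operator $K$ is injective because the noise is nondegenerate and $\cJ$ maps $\cV$ onto $X$. Lemma \ref{L-G}(ii) reads $\Im(T_jf,f)=(QT_jf,T_jf)$, which gives \eqref{flux} by polarization.

The total field $u_j$ in the $j$-th medium has the trace $\cG_{A_j,q_j}\cJ v$. For $g\in L^2(\p B)$ we therefore have
\[
(T_jKT_j^*g,g)=\E\,|\langle u_j,g\rangle|^2=\int_{\p B}\int_{\p B}\cC_{A_j,q_j}(x,y)\overline{g(x)}g(y)\ds(x)\ds(y).
\]
By density, $T_1KT_1^*=\sigma^2T_2KT_2^*$. Proposition \ref{P-abs} shows that $\sigma=1$ and that $\cG_{A_1,q_1}-\cG_{A_2,q_2}$ has finite rank. Proposition \ref{P-rank} completes the proof. \qed

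\subsubsection*{Proof of Corollary \ref{C1}}
Part (i) follows from Theorem \ref{T1} and Lemma \ref{L-noise}. The acoustic operator in (ii) equals $\mu^{-1/2}(\cH_{0,q}-k^2)\mu^{-1/2}$, where
\[
q=q_0+k^2(1-c^{-2}),\qquad q_0=\mu^{1/2}\Delta\mu^{-1/2}.
\]
Since $\mu=1$ on $\p B$, its Green function agrees with $G_{0,q}$ on $\p B\times\p B$. By (i), the data determine $q$ for two values of $k^2$, hence both $q_0$ and $c$. Finally, $\mu^{-1/2}$ solves $\Delta w=q_0w$ in $\R^3$ and equals $1$ outside $B$. So it is determined by unique continuation. \qed

\subsection{Noise with an unknown angular distribution}
The idea is that the scatterer has an exponentially small effect within a fixed number of consecutive high degrees of spherical harmonics, whereas such a band still detects the intensity $\rho$.

\subsubsection*{Proof of Theorem \ref{T2}}
After a translation we may assume \eqref{balls}, with the potentials supported in $D$. The correlations \eqref{plane} solve $(\Delta_x+\Delta_y+2k^2)\cC=0$ near $\p B\times\p B$, so they are real analytic there. Hence they agree on all of $\p B\times\p B$. By Theorem \ref{T1}, it suffices to prove that $\rho_1=\rho_2$.

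Put $\tilde\rho_j(d)=\rho_j(-d)$ and $\cG_j'=\cG_{-A_j,q_j}$. In this proof, norms and inner products without an index are those of $L^2(\sph)$. By \eqref{mixed}, the equality of the correlations gives
\begin{equation}\label{iso}
\norm{\tilde\rho_1^{1/2}W\cG_1'f}=\norm{\tilde\rho_2^{1/2}W\cG_2'f},\qquad f\in H^{-1/2}.
\end{equation}

Fix two polynomials $\alpha$ and $\beta$ on $\sph$ of degree at most $m$, and let $n$ be large. The constants below do not depend on $n$. If $Y$ is a spherical harmonic of degree $n$, then $\alpha Y$ and $\beta Y$ contain only harmonics of degrees between $n-m$ and $n+m$. In particular $W^{-1}(\alpha Y)$ is well defined. By \eqref{bessel}, $|\gamma_\ell|$ decreases for large $\ell$, and $|\gamma_{n-m}|\le Cn^{2m}|\gamma_{n+m}|$.

By Lemma \ref{L-G}(iii), the range of $\cG_2'$ is closed and has a finite codimension $r$. So there is an orthonormal basis $Y_1,\dots,Y_{2n+1}$ of the harmonics of degree $n$ such that $W^{-1}(\alpha Y_l)$ belongs to this range for $l\le2n+1-r$. For these $l$ we can choose $f_l$ with
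\[
W\cG_2'f_l=\alpha Y_l,\qquad \norm{f_l}_{H^{-1/2}}\le Cn^{1/2}|\gamma_{n+m}|^{-1}.
\]
Since $\cG_1'-\cG_2'=\cN_{-A_1,q_1}-\cN_{-A_2,q_2}$, estimate \eqref{tail} yields
\[
\big|\big(W(\cG_1'-\cG_2')f_l,\beta Y_l\big)\big|\le C|\gamma_{n-m}|\,\theta^n\norm{f_l}_{H^{-1/2}}\le Cn^{2m+1}\theta^n .
\]
Using the Cauchy--Schwarz inequality and \eqref{iso}, we deduce that
\begin{align*}
|(\alpha Y_l,\beta Y_l)|&\le|(W\cG_1'f_l,\beta Y_l)|+Cn^{2m+1}\theta^n\\
&\le\norm{\tilde\rho_2^{1/2}\alpha Y_l}\,\norm{\tilde\rho_1^{-1/2}\beta Y_l}+Cn^{2m+1}\theta^n .
\end{align*}
For the remaining $r$ indices we simply use $|(\alpha Y_l,\beta Y_l)|\le C$.

We now sum over all $l$, apply the Cauchy--Schwarz inequality to the sum, and use the identity $\sum_l|Y_l|^2=(2n+1)/(4\pi)$. Dividing by $2n+1$ and letting $n\to\infty$, we obtain
\[
|(\alpha,\beta)|\le\norm{\tilde\rho_2^{1/2}\alpha}\,\norm{\tilde\rho_1^{-1/2}\beta}.
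\]
Since $\tilde\rho_2$ and $1/\tilde\rho_1$ are integrable, this inequality extends to all bounded measurable $\alpha$ and $\beta$ by dominated convergence.

Let $F$ be a measurable set on which $\tilde\rho_1$ is bounded. The choice $\alpha=\mathbf 1_F$, $\beta=\tilde\rho_1\mathbf 1_F$ gives $\int_F\tilde\rho_1\le\int_F\tilde\rho_2$. Hence $\rho_1\le\rho_2$ almost everywhere. In particular $1/\rho_2$ is integrable. We can therefore exchange the two indices and conclude that $\rho_1=\rho_2$. \qed

\section{Stability analysis for isotropic noise}\label{S5}

For isotropic noise, Proposition \ref{P-abs} can be replaced by a quantitative statement. Its proof starts from a unitary form of the identities of \cite{AHN1}, and ends with a truncation of spherical harmonics as in \cite{HH}. We use the notation of Section \ref{S3}.

\begin{lemma}\label{L-sqrt}
There are an integer $N$ and a constant $C$, depending only on $R$, $R_0$, $k$ and $M$, such that under the hypotheses of Theorem \ref{T3}
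\[
\delta_N\le(Cn)^{2n+1}\varepsilon^{1/2}+C\theta^n\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
We work in $L^2(\p B)$. For an operator $T$ we write $\Re T=(T+T^*)/2$ and $\Im T=(T-T^*)/(2i)$. The kernel of $\Im\cG_j$ is $\cI_{A_j,q_j}$, and so $\norm{\Im\cG_1-\Im\cG_2}\le\varepsilon$.

Let $P$ be the compact positive operator that multiplies harmonics of degree $\ell$ by $\sqrt k\,|\gamma_\ell|/R$. Then Lemma \ref{L-G}(ii) reads $\Im\langle\cG_jf,f\rangle=\norm{P\cG_jf}^2$. It follows that
\[
U_j:=I+2iP\cG_jP
\]
is an isometry. Being a compact perturbation of the identity, it is unitary. Therefore
\[
\Re U_j=I-2P(\Im\cG_j)P,\qquad \Im U_j=2P(\Re\cG_j)P,\qquad |\Im U_j|=\big(I-(\Re U_j)^2\big)^{1/2}.
\]
In particular $\norm{\Re U_1-\Re U_2}\le C\varepsilon$. The square root is operator monotone, so nonnegative operators satisfy $\norm{T^{1/2}-T'^{1/2}}\le\norm{T-T'}^{1/2}$. Hence
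\begin{equation}\label{abs}
\big\|\,|\Im U_1|-|\Im U_2|\,\big\|\le C\varepsilon^{1/2}.
\end{equation}

Next we bound the number of negative eigenvalues of $\Im U_j$. If $\Pi_nf=0$, then \eqref{smooth} gives
\[
|\langle(\cG_j-\cG^0)f,f\rangle|\le C\norm f_{H^{-1/2}}\norm f_{H^{-3/2}}\le Cn^{-1}\norm f^2_{H^{-1/2}} .
\]
Since $\cG^0$ is coercive, $\Re\cG_j$ is nonnegative on $\ker\Pi_{n_0}$ for some $n_0$ that depends only on $R$, $R_0$, $k$ and $M$. This subspace is invariant under $P$ and has codimension $(n_0+1)^2$. So $\Im U_j-|\Im U_j|$ has rank at most $(n_0+1)^2$.

Put $N=2(n_0+1)^2$. We have $U_1-U_2=2iP(\cG_1-\cG_2)P$. By \eqref{abs} there is thus an operator $F$ of rank at most $N$ such that
\[
\norm{P(\cG_1-\cG_2)P-F}\le C\varepsilon^{1/2}.
\]

By \eqref{bessel}, the operator $P^{-1}\Pi_n$ has norm at most $(Cn)^{n+1/2}$, both from $H^{-1/2}$ to $L^2(\p B)$ and from $L^2(\p B)$ to $H^{1/2}$. We multiply the last difference by this operator on both sides. This shows that $\Pi_n(\cG_1-\cG_2)\Pi_n$ lies within $(Cn)^{2n+1}\varepsilon^{1/2}$ of an operator of rank at most $N$, in the norm of operators $H^{-1/2}\to H^{1/2}$. By \eqref{tail}, it lies within $C\theta^n$ of $\cG_1-\cG_2$.
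\end{proof}

\subsubsection*{Proof of Theorem \ref{T3}}
By the a priori bounds we may assume that $\varepsilon$ is small. Let $n$ be the integer part of $|\log\varepsilon|/(10\log|\log\varepsilon|)$. Then $(Cn)^{2n+1}\le\varepsilon^{-1/4}$, and Lemma \ref{L-sqrt} gives
\[
\delta_N\le e^{-L},\qquad L=\frac{c\,|\log\varepsilon|}{\log|\log\varepsilon|},
\]
with a constant $c>0$. The theorem follows from Proposition \ref{P-stab}, because $1/10<1/9$, $1/150<1/144$ and $1/7<1/6$. \qed

\appendix
\section{Proof of Lemma \ref{L-cgo}}

We use a convexified Carleman weight, as in \cite{DKSU,KU}. Write $\mathcal L=\cH_{A_1,q_1}-k^2$ and $t=x\cdot\omega_1$, and let $B'=\{|x|<R'\}$ contain $\overline B$. Norms without an index are those of $L^2(B')$.

For $\lambda\ge1$ and $\tau\ge2\lambda(R'+1)$, put $\phi(t)=\tau t+\lambda t^2/2$. Then $\tau/2\le\phi'\le3\tau/2$ in $B'$. We have $-e^\phi\Delta e^{-\phi}=P_++P_-$, where
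\[
P_+=-\Delta-\phi'^2,\qquad P_-=2\phi'\p_t+\lambda,\qquad [P_+,P_-]=4\lambda(\phi'^2-\p_t^2).
\]
The operator $P_+$ is symmetric and $P_-$ is antisymmetric. So for $w\in C_0^\infty(B')$,
\begin{gather*}
\norm{(P_++P_-)w}^2\ge\norm{P_+w}^2+\lambda\tau^2\norm w^2,\\
\norm{\nabla w}^2\le\norm{P_+w}\,\norm w+\tfrac94\tau^2\norm w^2 .
\end{gather*}
Since $\lambda\le\tau^2$, these inequalities imply
\[
\lambda\big(\tau^2\norm w^2+\norm{\nabla w}^2\big)\le4\norm{e^\phi\Delta(e^{-\phi}w)}^2 .
\]
The lower order terms of $e^\phi\mathcal L(e^{-\phi}w)$ are bounded by $C(\tau\norm w+\norm{\nabla w})$, where $C$ depends only on $M$ and $k$. We fix $\lambda$ large enough to absorb them. The factor $e^{\lambda t^2/2}$ is then bounded above and below in $B'$, and we obtain
\[
\tau\norm w\le C\norm{e^{\tau t}\mathcal L(e^{-\tau t}w)},\qquad w\in C_0^\infty(B').
\]

The operator $\mathcal L$ is formally selfadjoint. By the Riesz representation theorem, for $F\in L^2(B')$ the equation $e^{-\tau t}\mathcal L(e^{\tau t}\tilde r)=F$ therefore has a solution that is linear in $F$ and satisfies $\tau\norm{\tilde r}\le C\norm F$. Interior regularity and the Caccioppoli inequality give $\norm{\nabla\tilde r}_{L^2(B)}\le C\norm F$.

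Finally, since $\zeta\cdot\zeta=0$,
\[
e^{-\tau\zeta\cdot x}\mathcal L\,e^{\tau\zeta\cdot x}=\mathcal L-2\tau\zeta\cdot(\nabla+iA_1),
\]
and $\zeta\cdot(\nabla+iA_1)$ annihilates $e^{i\psi_1}a(x\cdot\omega)$. We take
\[
F=-e^{i\tau x\cdot\omega_2}\,\mathcal L\big(e^{i\psi_1}a(x\cdot\omega)\big),\qquad r=e^{-i\tau x\cdot\omega_2}\,\tilde r .
\]
Since $\norm{\psi_1}_{W^{2,\infty}}\le C$, we have $\norm F\le C\norm a_{H^2(\R)}$, and $r$ has the required properties. \qed

\end{document}
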